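\documentclass[a4paper,twoside]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\scal}{scal}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complexs}{\mathbb{C}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\pagestyle{myheadings}
\markboth{Positive scalar curvature bordism via fixed points}{Positive scalar curvature bordism via fixed points}

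\title{Positive scalar curvature bordism via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Piazza, Schick and Zenobi proved with higher index theory that
  $\Pos^{\spin}_n(B(G\times\integers))$ is infinite if $n=4k\ge4$ and $G$ has
  torsion, or if $n=4k+2\ge6$ and $G$ is a finite group in which some element
  is not conjugate to its inverse. We give a short proof of their theorem
  without $C^*$-algebras, $\eta$-invariants or boundary value problems. The
  $G$-covering of a hypothetical null bordism is closed up with disc bundles.
  The Lichnerowicz formula then forces an explicit non-zero sum of fixed point
  contributions to vanish.
\end{abstract}

\section{Introduction}

Metrics of positive scalar curvature (psc) on spin manifolds with fundamental
group $\Gamma$ can be compared by means of Stolz' exact sequence
\begin{equation*}
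  \cdots\to\Omega^{\spin}_{n+1}(B\Gamma)\to R^{\spin}_{n+1}(B\Gamma)
  \xrightarrow{\partial}\Pos^{\spin}_n(B\Gamma)\to\Omega^{\spin}_n(B\Gamma)\to\cdots
\end{equation*}
(see \cite[Section 2.1]{PS}). A cycle for $\Pos^{\spin}_n(B\Gamma)$ is a closed
spin $n$-manifold with a psc metric and a map to $B\Gamma$. It represents zero
if it bounds a compact spin manifold over which the map and the psc metric
extend. A cycle for $R^{\spin}_{n+1}(B\Gamma)$ is a compact spin
$(n+1)$-manifold with a map to $B\Gamma$ and a psc metric on its boundary, and
$\partial$ takes the boundary. All metrics are products near boundaries.

For odd $n$, torsion in $\Gamma$ gives rise to elements of infinite order in
$\Pos^{\spin}_n(B\Gamma)$ in many cases, by work of Botvinnik and Gilkey
\cite{BG} and of Piazza and Schick \cite{PS}. For even $n$ one passes to
products $\Gamma=G\times\integers$. Leichtnam and Piazza \cite{LP} treated such
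groups with higher $\eta$-invariants. Kazaras, Ruberman and Saveliev \cite{KRS}
handled certain finite $G$ in dimensions $4$ and $6$, with end-periodic index
theory and minimal hypersurfaces. Their result was extended by Piazza, Schick
and Zenobi \cite{PSZ} to the following theorem, which we reprove here.

\begin{theorem}\label{theo:main}
  Let $k\ge1$ and $\Gamma=G\times\integers$. Assume that either
  \begin{itemize}
  \item $n=4k$, and $G$ is finitely presented and not torsion-free, or
  \item $n=4k+2$, and $G$ is finite and has an element which is not conjugate
    to its inverse.
  \end{itemize}
  Then there are pairwise distinct classes $x_j\in\Pos^{\spin}_n(B\Gamma)$,
  $j\in\integers$, each represented by a connected manifold $M_j$ whose
  reference map induces an isomorphism $\pi_1(M_j)\to\Gamma$.

  Moreover, there are lifts $y_j\in R^{\spin}_{n+1}(B\Gamma)$ of the $x_j$ and
  a homomorphism $\Ind_\rho\colon R^{\spin}_{n+1}(B\Gamma)\to\reals$ such that
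  the numbers $\Ind_\rho(y_j)$ form an infinite cyclic subgroup of $\reals$.
\end{theorem}

The proof in \cite{PSZ} maps $R^{\spin}_*(B\Gamma)$ to $K_*(C^*\Gamma)$ by the
higher index for manifolds with boundary. It removes the factor $\integers$ by
a product formula and the K\"unneth theorem for $C^*$-algebras. It then
evaluates the index with the ordinary and the $L^2$ Atiyah--Patodi--Singer
theorems and with computations of $\eta$-invariants, and it refers to \cite{BG}
for the case $n=4k+2$.

None of these steps is needed. The examples are built from spaces
$\partial P/C$, where $P$ is a psc disc bundle and $C\subset G$ is a finite
cyclic group of rotations. The $G$-covering of a psc null bordism can therefore
be closed up with copies of $P$, and only index formulas for manifolds without
boundary come into play. The factor $\integers$ is accounted for by one line
bundle of small curvature.

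\section{Fixed points in place of secondary invariants}

We first recall the index formulas. Let $Y$ be an even-dimensional Riemannian
spin manifold without boundary, and $H\to Y$ a Hermitian line bundle with
unitary connection. Let a discrete group $G$ act on all these data, properly
and cocompactly on $Y$, and freely on a dense open subset. Write $D$ for the
Dirac operator twisted by $H$, and $I=\int_{Y/G}\hat A(Y)\ch(H)$ for the
integral of its index form over a fundamental domain.

For $h\in G$ and a compact component $F$ of its fixed set, let $\nu(h,F)$ be
the local contribution in the Atiyah--Segal--Singer formula. We need it only
in the following situation. The manifold $F$ is spin, and its normal bundle is
a complex spin vector bundle of rank $2k$, with Chern roots $\xi_l$. The
element $h$ acts trivially on $H|_F$. On the normal bundle and on the spinors
along $F$ it acts as the element $e^{2i\theta}$, $0<\theta<\pi$, of the scalar
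circle action, lifted to the spin structure. Then
\begin{equation}\label{eq:local}
  \nu(h,F)=\pm\int_F\hat A(F)\ch(H)\prod_{l=1}^{2k}
  \frac1{2\sinh(\xi_l/2+i\theta)},
\end{equation}
where the sign depends on orientations but not on $\theta$; see \cite{AH} or
\cite[Section III.14]{LM}.

\begin{theorem}\label{theo:index}
  For $Y$, $H$ and $G$ as above, the following hold.
  \begin{enumerate}
  \item[(a)] \textup{(Atiyah--Segal--Singer \cite{AS}.)} If $G$ is finite and
    $h\ne1$, then
    \[ \tr(h|\ker D^+)-\tr(h|\ker D^-)=\sum_F\nu(h,F), \]
    where $F$ runs through the components of the fixed set of $h$.
  \item[(b)] \textup{(Kawasaki \cite{Kawasaki}.)} Suppose that the singular set
    of the orbifold $Y/G$ consists of disjoint closed connected manifolds
    $F_1,\dots,F_N$ with charts $U_r/C_r$, where $U_r\subset Y$ is a tubular
    neighbourhood of $F_r$, and the finite cyclic group $C_r\subset G$ fixes
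    $F_r$ pointwise and acts freely on $U_r\setminus F_r$. Then the operator
    induced by $D$ on $Y/G$ has index
    \[ I+\sum_{r=1}^N\frac1{\abs{C_r}}\sum_{1\ne h\in C_r}\nu(h,F_r). \]
  \item[(c)] \textup{(Atiyah's $L^2$-index theorem, for proper actions
    \cite{Wang}.)} The von Neumann dimensions of the $L^2$-kernels on $Y$
    satisfy
    \[ \dim_G\ker D^+-\dim_G\ker D^-=I. \]
  \end{enumerate}
\end{theorem}

We now return to the setting of Theorem \ref{theo:main}. Fix $\gamma\in G$ of
finite order $m\ge2$, not conjugate to $\gamma^{-1}$ if $n=4k+2$. Embed
$C=\langle\gamma\rangle$ in $U(1)$ by $\gamma\mapsto e^{2\pi i/m}$. We write
$S^1=\reals/\integers$, with a fixed spin structure, so that
$B\Gamma=BG\times S^1$. The argument has three steps.
\begin{enumerate}
\item We define a class $x\in\Pos^{\spin}_n(B\Gamma)$ from the boundary of a
  psc disc bundle.
\item From a relation $Nx=0$ we construct $Y$ and $H$ for which the indices in
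  Theorem \ref{theo:index} vanish.
\item We add up the fixed point contributions and reach a contradiction.
\end{enumerate}

Let $P$ be the disc bundle of the complex vector bundle $E\to B$ of rank $2k$
given by
\begin{equation*}
  \begin{array}{lll}
    B=\text{point}, & E=\complexs^{2k} & \text{if } n=4k,\\[2pt]
    B=S^2, & E=TS^2\oplus\complexs^{2k-1} & \text{if } n=4k+2.
  \end{array}
\end{equation*}
Then $\dim P=n$, and $U(1)$ acts on $P$ by scalar multiplication, freely away
from the zero section $B$.

\begin{lemma}\label{lem:P}
  The manifold $P$ is spin, the action of $U(1)$ lifts to its spin structure,
  and $P$ has a $U(1)$-invariant psc metric which is a product near the
  boundary.
\end{lemma}
\begin{proof}
  Both $TB$ and $E$ are spin, hence so is $P$. At a fixed point, $U(1)$ traces
  out $2k$ times the generator of $\pi_1(SO(n))=\integers/2$, so the action
  lifts.

  The fibre $D^{4k}$ has an $O(4k)$-invariant psc metric which is cylindrical
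  near the boundary (a torpedo metric). If $B=S^2$, combine it with the round
  metric on $B$ by means of a unitary connection on $E$. This gives an
  invariant metric with totally geodesic fibres, which is a product near the
  boundary. By O'Neill's formula \cite[9.70]{Besse} it is psc once the fibres
  are scaled down sufficiently.
\end{proof}

Thus $L=\partial P/C$ is a closed psc spin manifold of dimension $n-1$. We
give it the reference map $L\to BC\to BG$, which classifies the $G$-covering
$G\times_C\partial P$, and put
\begin{equation*}
  x=[L\times S^1]\in\Pos^{\spin}_n(BG\times S^1).
\end{equation*}

\begin{proposition}\label{prop:order}
  The class $x$ has infinite order.
\end{proposition}

For the proof, assume that $Nx=0$ for some $N\ge1$. Let $W$ be a psc spin null
bordism, over $BG\times S^1$, of $N$ copies of $L\times S^1$. The boundary of
its $G$-covering $\widetilde W$ consists of $N$ copies of
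$(G\times_C\partial P)\times S^1$. Attach $(G\times_CP)\times S^1$ to each of
them, and call the result $X$. This is a spin manifold without boundary, with
a proper cocompact $G$-action and an invariant psc metric $g_X$.

We may take the reference map $W\to S^1$ to be smooth and equal to the
projection near $\partial W$. Its lift to $\widetilde W$ then extends, as the
projection on the attached pieces, to a smooth $G$-invariant map
$\varphi\colon X\to S^1$. Let $H_0$ be a Hermitian line bundle on
$T^2=S^1\times S^1$ with a unitary connection of curvature
$-2\pi i\,ds\wedge dt$, so of degree one. Set
\begin{equation*}
  Y=X\times S^1,\qquad g_Y=g_X+R^2dt^2,\qquad
  H=(\varphi\times\mathrm{id})^*H_0.
\end{equation*}
The dimension $n+2$ of $Y$ is even. The group $G$ acts on $H$ because
$\varphi$ is invariant.

\begin{lemma}\label{lem:vanishing}
  For large $R$, the operator $D$ has no $L^2$-kernel on $Y$, and the induced
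  operator on $Y/G$ has no kernel.
\end{lemma}
\begin{proof}
  The curvature $-2\pi i\,d\varphi\wedge dt$ of $H$ acts on spinors with norm
  $2\pi\abs{d\varphi}/R$. The Lichnerowicz formula \cite[Theorem II.8.17]{LM}
  therefore gives
  \begin{equation*}
    D^2\ \ge\ \nabla^*\nabla+\tfrac14\min\scal(g_X)-\tfrac{2\pi}{R}\max\abs{d\varphi}
  \end{equation*}
  both on the complete manifold $Y$ and on the closed orbifold $Y/G$. The
  extrema exist by cocompactness. For large $R$ the constant on the right is
  positive.
\end{proof}

Fix such an $R$. The group $G$ acts freely on $\widetilde W\times S^1$. The
rest of $Y$ consists of $N$ copies of $G\times_C(P\times T^2)$, all oriented
in the same way, on which $H$ is pulled back from $T^2$. For $0<j<m$, the
fixed set of $\gamma^j$ in $P\times T^2$ is $F=B\times T^2$, with normal
bundle $E$. Write $\nu_j=\nu(\gamma^j,F)$.

\begin{lemma}\label{lem:nu}
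  There is a constant $c\ne0$, independent of $j$, such that, with
  $\theta=\pi j/m$,
  \begin{equation*}
    \nu_j=\frac{c}{\sin^{2k}\theta}\quad\text{if }n=4k,\qquad\quad
    \nu_j=\frac{c\,\cos\theta}{\sin^{2k+1}\theta}\quad\text{if }n=4k+2.
  \end{equation*}
\end{lemma}
\begin{proof}
  We have $\hat A(F)=1$ and $\int_{T^2}\ch(H_0)=1$, so \eqref{eq:local} reduces
  to the integral of the product over $B$. For a point this is
  $(2i\sin\theta)^{-2k}$. For $B=S^2$ the only non-zero Chern root is
  $\xi=c_1(TS^2)$, with $\xi^2=0$ and $\int_B\xi=2$. Since
  \begin{equation*}
    \frac1{2\sinh(\xi/2+i\theta)}=\frac{1+\frac i2\,\xi\cot\theta}{2i\sin\theta},
  \end{equation*}
  the integral is $i\cot\theta\,(2i\sin\theta)^{-2k}$.
\end{proof}

\subsection*{Case $n\equiv0\pmod4$}

The singular set of $Y/G$ consists of $N$ copies of $F$, each with isotropy
group $C$. By Lemma \ref{lem:vanishing}, the indices in parts (b) and (c) of
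Theorem \ref{theo:index} are zero. So is their difference:
\begin{equation*}
  0=\frac Nm\sum_{j=1}^{m-1}\nu_j=\frac{Nc}m\sum_{j=1}^{m-1}\frac1{\sin^{2k}(\pi j/m)}.
\end{equation*}
All terms of the last sum are positive, a contradiction.

\subsection*{Case $n\equiv2\pmod4$}

Now $G$ is finite, and we apply Theorem \ref{theo:index}(a) to $\gamma$. The
components of $G\times_C(P\times T^2)$ are indexed by the cosets $aC$. The
element $\gamma$ preserves the component $aC$ exactly if
$a^{-1}\gamma a=\gamma^j$ for some $j$, and then it acts there as $\gamma^j$
acts on $P\times T^2$. The exponents which occur form the set
\begin{equation*}
  J=\{0<j<m\mid\gamma^j\text{ is conjugate to }\gamma\text{ in }G\}.
\end{equation*}
Each of them occurs for $[Z_G(\gamma):C]$ cosets, where $Z_G(\gamma)$ is the
centralizer. Lemmas \ref{lem:vanishing} and \ref{lem:nu} thus give
\begin{equation}\label{eq:odd}
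  0=Nc\,[Z_G(\gamma):C]\sum_{j\in J}u_j,\qquad
  u_j=\frac{\cos(\pi j/m)}{\sin^{2k+1}(\pi j/m)}.
\end{equation}
By the choice of $\gamma$ we have $m\ge3$, $1\in J$ and $m-1\notin J$.

We show that the term $u_1$ dominates. Note that $u_{m-j}=-u_j$, and that
$u_j>0$ for $j<m/2$. For $2\le j<m/2$ we have $\cos(\pi j/m)\le\cos(\pi/m)$
and $\sin(\pi j/m)\ge2j/m\ge(2j/\pi)\sin(\pi/m)$. Hence
\begin{equation*}
  \frac{u_j}{u_1}\le\Bigl(\frac\pi{2j}\Bigr)^{2k+1}\le\Bigl(\frac\pi{2j}\Bigr)^{3}
  <\frac4{j^3-j},
\end{equation*}
because $\pi^3<32$. As $\sum_{j\ge2}1/(j^3-j)=1/4$, we obtain
\begin{equation*}
  \sum_{j\in J}u_j\ \ge\ u_1-\sum_{2\le j<m/2}u_j\ >\ 0.
\end{equation*}
This contradicts \eqref{eq:odd}, and Proposition \ref{prop:order} is
proved.\qed

\begin{remark}
  The ingredients have the following sources.

  Lens spaces and lens space bundles over $S^2$ are the examples of Botvinnik
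  and Gilkey \cite{BG}, and their products with $S^1$ appear in
  \cite{KRS,PSZ}. Comparing an ordinary invariant with its $L^2$-version to
  detect torsion is the idea of Chang and Weinberger \cite{CW}, brought to
  scalar curvature in \cite{PS}. Twisting with an almost flat bundle is due to
  Gromov and Lawson \cite{GL1}.

  Proper $G$-manifolds made of a free part and a psc part are used by
  Weinberger and Yu \cite{WY} and by Xie, Yu and Zeidler \cite{XYZ} to realize
  classes in $K$-theory. Fixed point terms of proper actions occur as
  obstructions to psc in the work of Wang and Wang \cite{WW} and of Guo and
  Mathai \cite{GM}; see also \cite{Guo}.

  What we add is the observation that closing up the null bordism itself
  reduces Theorem \ref{theo:main} to the formulas of Theorem
  \ref{theo:index}. The estimate for \eqref{eq:odd} lets a single explicit
  manifold do the job for any order $m$.
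\end{remark}

\section{The bordism classes and their representatives}

The statement about fundamental groups rests on a standard surgery argument,
given for finite groups in \cite[Section 3]{KRS}. We include it for
completeness.

\begin{lemma}\label{lem:surgery}
  Let $n\ge4$ and let $\Gamma$ be finitely presented. Every class in
  $\Pos^{\spin}_n(B\Gamma)$ has a connected representative
  $f\colon M\to B\Gamma$ for which $f_*\colon\pi_1(M)\to\Gamma$ is bijective.
\end{lemma}
\begin{proof}
  By Gromov and Lawson \cite{GL2} and Gajer \cite{Gajer}, a psc metric extends
  over the trace of any surgery of codimension at least $3$ to a psc metric
  which is a product near the boundary. As $n\ge4$, surgeries on $0$-spheres
  and circles therefore preserve the class, provided the spin structure and
  the reference map extend over the trace.

  Start with a non-empty representative. Surgeries on $0$-spheres make it
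  connected. Further ones, with the new $1$-handles mapped to generators of
  $\Gamma$, make $f_*$ surjective. Since $\Gamma$ is finitely presented,
  $\ker f_*$ is now normally generated by finitely many elements. Represent
  them by disjoint embedded circles, framed so that the spin structure extends
  over the corresponding $2$-handles. The map $f$ extends as well, since the
  circles are null-homotopic in $B\Gamma$. Surgery on them replaces $\pi_1(M)$
  by $\pi_1(M)/\ker f_*\cong\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
  Since $C$ is finite and $n-1$ is odd,
  \[ \Omega^{\spin}_{n-1}(BC)\otimes\rationals\cong\Omega^{\spin}_{n-1}\otimes\rationals=0. \]
  So for some $q\ge1$ the union of $q$ copies of $L$ bounds a compact spin
  manifold $V$ over $BC$. The class
  $y=[V\times S^1]\in R^{\spin}_{n+1}(B\Gamma)$ satisfies $\partial y=qx$. Put
  $y_j=jy$ and $x_j=jqx$. The $x_j$ are pairwise distinct by Proposition
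  \ref{prop:order}, and Lemma \ref{lem:surgery} provides the manifolds $M_j$.

  By Proposition \ref{prop:order} again, $x_j\mapsto j$ is a well-defined
  homomorphism on the subgroup generated by $qx$. Because $\reals$ is
  divisible, it extends to a homomorphism
  $\rho\colon\Pos^{\spin}_n(B\Gamma)\to\reals$. Then
  $\Ind_\rho=\rho\circ\partial$ satisfies $\Ind_\rho(y_j)=j$.
\end{proof}

\begin{remark}
  In \cite{PSZ} the homomorphism $\Ind_\rho$ is constructed first, from the
  $C^*$-algebraic index, and serves to prove that the $x_j$ are distinct. Here
  the order is reversed, and the extension $\rho$ involves a choice. Like the
  homomorphism of \cite{PSZ}, ours vanishes on the image of
  $\Omega^{\spin}_{n+1}(B\Gamma)$, since it factors through $\partial$.
\end{remark}

\end{document}
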